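# A short proof of the $C^{2,\alpha}$ estimate for concave elliptic equations on closed Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan proved the $C^{2,\alpha}$ estimate for $f(\lambda(\chi+\sqrt{-1}\partial\bar\partial u))=\psi$ on a closed Hermitian manifold, assuming only ellipticity, concavity, nondegeneracy and a $\mathcal C$-subsolution. We give a short proof of the full theorem. One contact-set lemma gives both boundedness and equicontinuity of solutions. One maximum principle computation, with no division into cases, gives the second order estimate. No Liouville theorem, auxiliary Monge–Ampère equation or regularization is used.

## 1. Introduction

### The theorem

Let $(M,\omega)$ be a closed connected Hermitian manifold of complex dimension $n$, and let $\chi$ be a real $(1,1)$-form. Write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\chi_u=\chi+dd^cu$.

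Let $\Gamma\subsetneq\mathbb R^n$ be an open symmetric convex cone with vertex $0$ that contains the open positive orthant $\Gamma_n$. Throughout, $f$ is a smooth, symmetric, concave function on $\Gamma$ with $f_i=\partial f/\partial\lambda_i>0$.

For a real $(1,1)$-form $\eta$, let $\lambda(\eta)=(\lambda_1\ge\dots\ge\lambda_n)$ be its eigenvalues with respect to $\omega$. Call $\eta$ *admissible* if $\lambda(\eta)\in\Gamma$, and then put $F(\eta)=f(\lambda(\eta))$. We study
$$F(\chi_u)=\psi,\qquad \chi_u\text{ admissible},\qquad \sup_Mu=0. \tag{1}$$
The equation is *nondegenerate* if
$$\inf_M\psi>\sup_{\partial\Gamma}f:=\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda). \tag{2}$$
A function $\underline u\in C^2(M)$ is a *$\mathcal C$-subsolution* if, for every $x\in M$, the set
$$\big(\lambda(\chi_{\underline u}(x))+\Gamma_n\big)\cap\{\lambda\in\Gamma:f(\lambda)=\psi(x)\}$$
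is bounded. The form $\chi_{\underline u}$ need not be admissible.

**Theorem 1** (Yuan [Y, Theorem 1.2]). *Let $\chi,\psi$ be smooth, assume (2), and let $\underline u$ be a $\mathcal C$-subsolution. For each $\alpha\in(0,1)$, every solution $u\in C^4(M)$ of (1) satisfies $\|u\|_{C^{2,\alpha}}\le C$, where $C$ depends only on $(M,\omega),\alpha,f,\psi,\chi,\underline u$.*

We prove this in a form that specifies the dependence on the data. Lemma 3 below provides $\delta,R>0$ such that, at every point and for every $(1,1)$-form $P\ge0$ with $\lambda_1(P)\ge R$,
$$\chi_{\underline u}-\delta\omega+P\ \text{ is admissible},\qquad F(\chi_{\underline u}-\delta\omega+P)\ge\psi+\delta. \tag{3}$$

Fix $(M,\omega)$, $f$ and $\delta,R,\Lambda>0$. Let $\mathcal U$ be the set of all $u\in C^4(M)$ that solve (1) for some $C^2$ data $(\chi,\psi,\underline u)$ satisfying (3) and
$$\|\chi\|_{C^2}+\|\psi\|_{C^2}+\|\underline u\|_{C^1}\le\Lambda .$$
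Unless stated otherwise, constants depend only on $M,\omega,f,\delta,R,\Lambda$.

**Theorem 2.** *Every $u\in\mathcal U$ satisfies $|u|+|\partial u|+|dd^cu|\le C$. If also $\psi\ge\sigma>\sup_{\partial\Gamma}f$, then $\|u\|_{C^{2,\alpha}}\le C'$ for each $\alpha\in(0,1)$, where $C'$ depends in addition on $\sigma$ and $\alpha$.*

### Earlier proofs

Székelyhidi [Sz] proved Theorem 1 under the extra hypothesis that $f(t\lambda)\to\sup_\Gamma f$ as $t\to\infty$ for all $\lambda\in\Gamma$. Following Błocki [B], he first bounds $u$. Following Hou–Ma–Wu [HMW], he then proves
$$\sup|dd^cu|\le C(1+\sup|\partial u|^2). \tag{4}$$
Following Dinew–Kołodziej [DK], he finally bounds the gradient by blow-up and a Liouville theorem.

Yuan [Y] removed the extra hypothesis. He sharpened the subsolution dichotomy of [G, Sz] and applied Székelyhidi's Liouville theorem to a smaller cone. His is the only earlier proof I know in this generality. In both papers, the proof of (4) perturbs the eigenvalues and splits into two cases according to $\lambda_n/\lambda_1$. The main case divides the indices into two sets and then splits again by the dichotomy.

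Three recent papers avoid the Liouville theorem under stronger hypotheses.

- **Chu–Liu [CL]** treat $k$-Hessian equations on Kähler manifolds. They obtain a modulus of continuity from a stability theorem and a logarithmic sup-convolution, and combine it with (4) by interpolation.
- **Guo–Song [GS]** assume that $f|_{\partial\Gamma}=0$, that $f(t\lambda)\to\infty$, and that the subsolution is admissible. They prove stability by solving an auxiliary Monge–Ampère equation and bound the gradient by a separate maximum principle argument. For the general Hermitian Hessian bound they then quote (4).
- **Huang–Zhang–Zhang [HZZ]** treat $k$-Hessian equations on Kähler manifolds. They improve (4) to linear growth, using known equicontinuity, a concavity inequality for $\sigma_k$, and two cases.

### What is new

The theorem is Yuan's. The contribution here is the proof, which rests on two simplifications.

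1. **A proof of (4) without cases (§5).** The elementary inequality (11) replaces the two cases and the index sets. The subsolution enters through a single inequality, (8). No dichotomy, eigenvalue perturbation or lower bound for $\sum f_i$ is needed, and torsion needs no separate treatment.
2. **Equicontinuity from the $C^0$ argument itself (§4).** Błocki's contact-set argument, already needed in [Sz, Y], also compares two solutions. This gives a stability estimate like that of [GS] for an arbitrary $\mathcal C$-subsolution, with no auxiliary equation.

Several ideas are borrowed. The shape of the test function comes from [CW, HMW]. Passing from $L^1$ compactness to uniform compactness through stability follows Cheng–Xu [CX] and [GS], and the convex combination in §4 appears in [GS]. The interpolation in §6 is that of [CL].

As in [Y], the final constant comes from compactness and is not explicit. We do not discuss the separate results of [Y] on the Dirichlet problem.

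## 2. Standard facts

Write $\Delta u=\operatorname{tr}_\omega dd^cu$ and $|\partial u|^2=g^{k\bar l}u_ku_{\bar l}$, where $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$. Besides the area formula, the Rellich and Arzelà–Ascoli theorems, and Schauder estimates, we use the following.

**(A) Linear algebra** ([CNS, Ge]; the formulas are recalled in [Sz, §4]). We have $\Gamma+\overline{\Gamma_n}\subset\Gamma$ and $\sum\lambda_i>0$ on $\Gamma$. Hence ordered eigenvalues in $\Gamma$ satisfy $\lambda_1>0$ and $|\lambda_i|\le n\lambda_1$.

The function $F$ is smooth and concave on the convex set of admissible Hermitian matrices. At $\operatorname{diag}(\lambda)$, its complexified derivatives are
$$F'(Y)=\sum_if_iY_{ii},\qquad F''(Y,Y^*)=\sum_{i,j}f_{ij}Y_{ii}\overline{Y_{jj}}+\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|Y_{ij}|^2. \tag{5}$$
If $\lambda_i=\lambda_j$, then $f_i=f_j$ and the quotient is read as a limit. The first sum in $F''$ and all the quotients are nonpositive. In particular $f_1\le f_i$.

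**(B) Weak Harnack inequality** [GT, Theorem 8.18]. If $v\ge0$ and $\Delta v\le C$ on a fixed coordinate ball $B_{4r}$, then $\|v\|_{L^1(B_{2r})}\le C'(1+\inf_{B_r}v)$.

**(C) Linear gradient estimate** ([GT, Theorem 9.11], Sobolev embedding and scaling). There are $r_0,C>0$, depending only on $(M,\omega)$, such that for $v\in C^2(M)$ and $0<r\le r_0$,
$$|\partial v|(x)\le C\Big(r^{-1}\sup_{B_r(x)}|v-v(x)|+r\sup_M|\Delta v|\Big).$$

**(D) Evans–Krylov theorem**, in Caffarelli's form [CC, Theorems 6.6 and 8.1]. Suppose $v\in C^2$ solves
$$\inf_\tau\{a_\tau^{pq}(x)D_{pq}v+c_\tau(x)\}=0$$
in a Euclidean ball. Assume the $a_\tau$ are uniformly elliptic and $a_\tau,c_\tau$ are uniformly bounded in $C^{0,1}$. Then $v$ has an interior $C^{2,\beta}$ bound for some $\beta\in(0,1)$, in terms of these bounds and $\sup|v|$.

## 3. The subsolution

**Lemma 3.** *Assume (2), and assume that (1) has a solution. Then every $\mathcal C$-subsolution satisfies (3) for some $\delta,R>0$.*

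*Proof.* Put $\mu=\lambda(\chi_{\underline u})$, $\mathbf 1=(1,\dots,1)$ and $e_1=(1,0,\dots,0)$. Fix $x\in M$. The set $Z=\{\lambda\in\Gamma:f(\lambda)\ge\psi(x)\}$ is nonempty. By (2) it is closed in $\mathbb R^n$, and $f=\psi(x)$ on $\partial Z$.

For large $t$, the ray $\{\mu(x)+te_1+s\mathbf 1:s>0\}$ misses $\partial Z$, by the definition of a $\mathcal C$-subsolution. By monotonicity, its points with large $s$ lie in $Z$. So the whole ray and its endpoint lie in $Z$, and therefore $f(\mu(x)+(t+1)e_1)>\psi(x)$.

It follows that the increasing open sets
$$U_k=\{x:\ \mu-k^{-1}\mathbf 1+ke_1\in\Gamma,\quad f(\mu-k^{-1}\mathbf 1+ke_1)>\psi+k^{-1}\}$$
cover $M$. Hence $M=U_k$ for some $k$. Take $\delta=1/k$ and $R=k+\max_M(\mu_1-\mu_n)$.

If $P\ge0$ and $\lambda_1(P)\ge R$, the min–max principle gives
$$\lambda_j(\chi_{\underline u}+P)\ge\mu_j\ \text{ for all }j,\qquad \lambda_1(\chi_{\underline u}+P)\ge\mu_n+R\ge\mu_1+k.$$
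Monotonicity of $f$ now gives (3). ∎

Thus Theorem 2 implies Theorem 1.

## 4. Boundedness and equicontinuity

The next lemma isolates the argument of [B] and [Sz, §3].

**Lemma 4.** *Let $w\in C^2(M)$. Suppose that $dd^cw\le R\omega$ at every point where $dd^cw\ge-\frac\delta2\omega$. Then*
$$-\min_Mw\le C(1+\|w\|_{L^1}).$$

*Proof.* Take a coordinate ball $\{|z|\le1\}$ centred at a minimum point of $w$, on which $\omega$ is uniformly equivalent to $dd^c|z|^2$. Fix a uniform $a\in(0,1]$ with $a\,dd^c|z|^2\le\frac\delta2\omega$. Put
$$\varphi=w+a|z|^2,\qquad \Sigma=\{|z|\le1:\ D^2\varphi\ge0,\ \ w\le\min w+1\},$$
where $D^2$ is the real Hessian.

Let $\xi\in\mathbb R^{2n}$ with $|\xi|<a$. The function $\varphi-\xi\cdot z$ is larger on the unit sphere than at $0$, so it attains its minimum in the interior. At that point $D\varphi=\xi$, $D^2\varphi\ge0$, and $w\le\varphi\le w(0)+\xi\cdot z\le\min w+1$. Thus $D\varphi(\Sigma)$ contains a ball of radius $a$.

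On $\Sigma$ we have $dd^c\varphi\ge0$, so the hypothesis gives $dd^cw\le R\omega$. The nonnegative matrix $D^2\varphi$ therefore has bounded trace, and hence bounded determinant. By the area formula, $\operatorname{vol}\Sigma\ge c>0$. Consequently $\|w\|_{L^1}\ge c(-\min w-1)$. ∎

**Proposition 5.** *The family $\mathcal U$ is uniformly bounded and equicontinuous.*

*Proof.* **Comparing two solutions.** Let $u,u'\in\mathcal U$ have data $(\chi,\psi,\underline u)$ and $(\chi',\psi',\underline u')$. Suppose $t\in(0,1]$ satisfies
$$-\tfrac{t\delta}2\omega\le\chi-\chi'\le\tfrac{t\delta}2\omega,\qquad|\psi-\psi'|\le\tfrac{t\delta}2. \tag{6}$$
Define $w$ by $u=(1-t)u'+t(\underline u+w)$. We claim that Lemma 4 applies to $w$.

We have
$$\chi_u=(1-t)\chi'_{u'}+t(\chi_{\underline u}-\delta\omega+P),$$
where
$$P=dd^cw+\delta\omega+\tfrac{1-t}t(\chi-\chi')\ge dd^cw+\tfrac\delta2\omega .$$
At a point where $dd^cw\ge-\frac\delta2\omega$, we get $P\ge0$. If $\lambda_1(P)\ge R$ there, then concavity, (3) and (6) give
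$$\psi\ge(1-t)\psi'+t(\psi+\delta)\ge\psi+\tfrac{t\delta}2,$$
which is false. So $dd^cw\le P\le R\omega$, as claimed.

**Boundedness.** By (A), $\Delta u\ge-\operatorname{tr}_\omega\chi\ge-C$. Cover $M$ by finitely many balls as in (B), and apply (B) to $-u$, starting with a ball containing a maximum point of $u$. An $L^1$ bound on one ball bounds $\inf(-u)$ on each overlapping ball. Since $M$ is connected, $\|u\|_{L^1}\le C$.

Now use the claim with $u'=u$, the same data, and $t=1$. Then $w=u-\underline u$, and Lemma 4 gives $\|u\|_{L^\infty}\le C$.

**Equicontinuity.** In general $w=(u-u')/t+u'-\underline u$, and $u'-\underline u$ is now known to be bounded. Apply Lemma 4, and then exchange $u$ and $u'$. Whenever (6) holds, we obtain
$$\|u-u'\|_{L^\infty}\le C\big(t+\|u-u'\|_{L^1}\big). \tag{7}$$

Next, $\Delta e^u=e^u(\Delta u+|\partial u|^2)\ge c|\partial u|^2-C$. Also $\int\Delta e^u=\int e^u\Delta^*1\le C$, where $\Delta^*$ is the formal adjoint. Hence $\mathcal U$ is bounded in $W^{1,2}$.

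By Rellich and Arzelà–Ascoli, every sequence in $\mathcal U$ has a subsequence $u_j$ that converges in $L^1$ and whose data $\chi_j,\psi_j$ converge uniformly. By (7),
$$\limsup_{j,k\to\infty}\|u_j-u_k\|_{L^\infty}\le Ct\qquad\text{for every }t\in(0,1].$$
Thus $\mathcal U$ is precompact in $C^0(M)$, and so it is equicontinuous. ∎

## 5. The second order estimate

**Proposition 6.** *Every $u\in\mathcal U$ satisfies $|dd^cu|\le CK$, where $K=1+\sup_M|\partial u|^2$.*

*Proof.* Let $N\ge1$ be a constant to be chosen. Put $w=\underline u-u+c$, where the constant $c$ makes $\min w=N$. Set
$$W=\max w,\qquad\varepsilon=\frac1{6W^2},\qquad G=\frac{|\partial u|^2}{36K}.$$
Then $W\le N+C$ by Proposition 5, and $|\partial w|^2\le CK$.

Let $p$ be a maximum point of the continuous function
$$Q=\log\lambda_1(\chi_u)+G+\tfrac12w^2 .$$
Since $0\le G+\frac12w^2\le1+W^2$, it suffices by (A) to prove $\lambda_1(p)\le CK$ for one uniform choice of $N$. We may therefore assume $\varepsilon\lambda_1(p)^2\ge1$. *Until $N$ is chosen, all constants $C$ and $O(\cdot)$ are independent of $N$.*

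**Coordinates.** Subscripts on scalar functions denote ordinary partial derivatives. Put $h_{i\bar j}=\chi_{i\bar j}+u_{i\bar j}$. Choose holomorphic coordinates centred at $p$ such that, at $p$,
$$g_{i\bar j}=\delta_{ij},\qquad h_{i\bar j}=\lambda_i\delta_{ij},\qquad\partial_1g_{i\bar j}=0\quad\text{for all }i,j.$$
A linear change gives the first two conditions. For the third, substitute $z^j=\zeta^j+\frac12\sum c^j_{ab}\zeta^a\zeta^b$ with $c^j_{ab}=c^j_{ba}$. This adds $c^j_{i1}$ to $\partial_1g_{i\bar j}(p)$. So take $c^j_{i1}=c^j_{1i}=-\partial_1g_{i\bar j}(p)$, and set the other coefficients to zero. Torsion is no obstruction, because only one direction is normalized (compare [GL]).

Starting from a fixed finite atlas, these changes are uniformly bounded. So the derivatives of $g,\chi,\psi$ at $p$ up to order two are $O(1)$.

Near $p$ the equation reads $F(A)=\psi$, where $A=g^{-1/2}hg^{-1/2}$. From now on everything is evaluated at $p$. Put
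$$L=\sum_if_i\,\partial_i\partial_{\bar i},\qquad T=1+\sum_if_i,\qquad S=\sum_if_i\lambda_i^2 .$$
Note that $0<f_1\le S/\lambda_1^2$. We estimate the three terms of $Q$ in turn.

**The subsolution term.** Use (3) with $P=R\sqrt{-1}\,dz^1\wedge d\bar z^1$. By concavity,
$$\delta\le F(\chi_{\underline u}-\delta\omega+P)-F(\chi_u)\le Lw-\delta\sum f_i+Rf_1 .$$
Thus $Lw\ge\delta T-RS/\lambda_1^2$. Since $N\le w\le W$,
$$L(\tfrac12w^2)\ge N\delta T+\sum f_i|w_i|^2-\frac{RWS}{\lambda_1^2}. \tag{8}$$

**The gradient term.** Let $E=\sum_{i,k}f_i(|u_{ki}|^2+|u_{k\bar i}|^2)$. Since $\lambda_i=u_{i\bar i}+O(1)$, we have $S\le2E+CT$.

Differentiating the equation gives $\sum_if_i\,\partial_kA_{ii}=\psi_k$, where $\partial_kA_{ii}=u_{ki\bar i}+O(1+|\lambda_i|)$. By Cauchy–Schwarz, $|Lu_k|\le C(T+\sqrt{TE})$. Therefore
$$L|\partial u|^2=E+2\operatorname{Re}\sum_ku_{\bar k}Lu_k+O\big(\sqrt{KTE}+KT\big)\ge\tfrac12E-CKT .$$
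Also $\partial_i|\partial u|^2=\sum_ku_{ki}u_{\bar k}+\sum_ku_ku_{\bar ki}+O(K)$, so
$$\sum_if_i\big|\partial_i|\partial u|^2\big|^2\le3KE+CK^2T .$$
These two bounds give
$$LG-3\sum f_i|G_i|^2\ge\frac E{72K}-\frac E{144K}-CT\ge\frac S{288K}-CT. \tag{9}$$

**The eigenvalue term.** Define
$$\theta_i=\frac{(f_i-f_1)\lambda_1}{\lambda_1+|\lambda_i|}\in[0,f_i].$$
Keep only the terms with $j=1$ in the last sum of (5). Since $\lambda_1-\lambda_i\le\lambda_1+|\lambda_i|$, and $\theta_i=0$ when $\lambda_i=\lambda_1$, we get
$$-F''(Y,Y^*)\ge\lambda_1^{-1}\sum_i\theta_i|Y_{i1}|^2 .$$

Because $\partial_1g=\partial_{\bar1}g=0$ at $p$, we have $\partial_1A=\partial_1h$ and $\partial_1\partial_{\bar1}A=\partial_1\partial_{\bar1}h+O(\lambda_1)$. Applying $\partial_1\partial_{\bar1}$ to the equation therefore gives
$$\sum_if_i\,\partial_1\partial_{\bar1}h_{i\bar i}\ge\lambda_1^{-1}\sum_i\theta_i|\partial_1h_{i\bar1}|^2-C\lambda_1T .$$

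Put $X_i=\partial_i\log h_{1\bar1}$. Ordinary derivatives of $u$ commute, so
$$\partial_1\partial_{\bar1}h_{i\bar i}=\partial_i\partial_{\bar i}h_{1\bar1}+O(1),\qquad\partial_1h_{i\bar1}=\lambda_1X_i+O(1).$$
The inequality $|x+y|^2\ge(1-\varepsilon)|x|^2-|y|^2/\varepsilon$ and the assumption $\varepsilon\lambda_1^2\ge1$ give
$$\lambda_1^{-2}|\partial_1h_{i\bar1}|^2\ge(1-\varepsilon)|X_i|^2-C.$$
Since $L\log h_{1\bar1}=\lambda_1^{-1}Lh_{1\bar1}-\sum f_i|X_i|^2$, we conclude that
$$L\log h_{1\bar1}\ge-\sum b_i|X_i|^2-CT,\qquad b_i:=f_i-(1-\varepsilon)\theta_i\in[0,f_i]. \tag{10}$$

The key point is that one further bound on $b_i$ holds for every index, whatever the sign or size of $\lambda_i$. Indeed,
$$f_i-\theta_i=\frac{f_1\lambda_1+f_i|\lambda_i|}{\lambda_1+|\lambda_i|}\le f_1+\frac{f_i|\lambda_i|}{\lambda_1}\le\frac S{\lambda_1^2}+\varepsilon f_i+\frac{f_i\lambda_i^2}{4\varepsilon\lambda_1^2}.$$
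As $\varepsilon\le\frac16$ and $b_i\le(f_i-\theta_i)+\varepsilon f_i$, this yields
$$\boxed{\,b_i\le2\varepsilon f_i+\frac S{\varepsilon\lambda_1^2}\,}. \tag{11}$$

**The maximum principle.** Near $p$ we have $h_{1\bar1}/g_{1\bar1}\le\lambda_1$, with equality at $p$. So the $C^2$ function
$$\widetilde Q=\log h_{1\bar1}-\log g_{1\bar1}+G+\tfrac12w^2$$
has a local maximum at $p$. Its first derivatives vanish there, so $X_i=-G_i-ww_i+O(1)$.

Use (11) on the term $ww_i$, and use $b_i\le f_i$ on the other two terms. Since $6\varepsilon W^2=1$,
$$\sum b_i|X_i|^2\le3\sum f_i|G_i|^2+\sum f_i|w_i|^2+\frac{18W^4|\partial w|^2S}{\lambda_1^2}+CT. \tag{12}$$

Add (8), (9) and (10), and use (12) and $|L\log g_{1\bar1}|\le CT$. We obtain
$$0\ge L\widetilde Q\ge(N\delta-C_0)\,T+S\left(\frac1{288K}-\frac{18W^4|\partial w|^2+RW}{\lambda_1^2}\right),$$
with $C_0$ independent of $N$. Choose $N=1+C_0/\delta$. Since $S>0$,
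$$\lambda_1(p)^2\le288K\big(18W^4|\partial w|^2+RW\big)\le CK^2. \qquad ∎$$

## 6. Proof of Theorem 2

**The gradient and the complex Hessian.** By Proposition 5, the functions in $\mathcal U$ have a common modulus of continuity $m$, with $m(r)\to0$ as $r\to0$. By (C) and Proposition 6,
$$\sqrt K\le1+C_1\frac{m(r)}r+C_1rK\qquad(0<r\le r_0).$$
Put $s=\min\{r_0,1/(2C_1)\}$ and take $r=s/\sqrt K$. Dividing by $\sqrt K$ gives
$$\frac12\le\frac1{\sqrt K}+\frac{C_1}s\,m\Big(\frac s{\sqrt K}\Big).$$
The right side tends to $0$ as $K\to\infty$. Hence $K\le C$, and Proposition 6 gives $|dd^cu|\le C$.

**The Hölder estimate.** This step is standard; see [W, TWWY]. Suppose $\psi\ge\sigma>\sup_{\partial\Gamma}f$. In each chart of a fixed atlas, $A=g^{-1/2}hg^{-1/2}$ takes values in
$$\mathcal K=\{Y\text{ Hermitian and admissible}:\ F(Y)\ge\sigma,\ |Y|\le C\}.$$
This set is convex, and it is compact by the choice of $\sigma$. So $F'$ is bounded and uniformly positive definite on it.

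By concavity, the equation can be written as
$$\min_{Y\in\mathcal K}\big\{F(Y)+F'|_Y(A-Y)-\psi\big\}=0 .$$
In the $2n$ real coordinates, each expression in braces has the form $a_Y^{pq}(x)D_{pq}u+c_Y(x)$. The $a_Y$ are uniformly elliptic, and $a_Y,c_Y$ are uniformly bounded in $C^{0,1}$. By (D), $\|u\|_{C^{2,\beta}}\le C'$ for some $\beta\in(0,1)$.

Finally, differentiate $F(A)=\psi$ once. Each first derivative of $u$ solves a linear uniformly elliptic equation whose coefficients and right side are bounded in $C^{0,\beta}$. Schauder estimates bound $u$ in $C^{3,\beta}$, and hence in $C^{2,\alpha}$ for every $\alpha\in(0,1)$.

This proves Theorem 2 and, by Lemma 3, Theorem 1. ∎
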